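\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}
\title{Non-abelian quotients of an infinite congruence kernel over a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\G}{\mathbf{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\begin{document}
\maketitle

\section*{Abstract}
Let $\G$ be a simply connected, absolutely almost simple group over a number field $k$, and let $C$ be the {\it congruence kernel} of its $S$-arithmetic subgroups. Assume that $\G(k)$ satisfies the Margulis--Platonov conjecture. We prove that if $C$ is infinite, then an open subgroup of $C$ maps onto a direct product of infinitely many non-abelian finite groups. These can be taken to be copies of one simple group, or else extraspecial $p$-groups for one prime $p$. In particular, a virtually abelian congruence kernel is finite. No assumption is made on the type or the rank of $\G$. The proof plays the finite presentability of arithmetic groups against the action of a suitably chosen local group $\G(k_v)$ on the characters of the kernel.\\

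\noindent{\it 2020 Mathematics Subject Classification}: 20G30, 20H05, 20E18, 20J06.

\section*{Introduction}

Let $k$ be a number field and $\G$ a simply connected, absolutely almost simple $k$-group. Let $S$ be a finite set of places which contains the archimedean ones. We assume that $\prod_{v\in S}\G(k_v)$ is not compact and that $\G$ is isotropic at every non-archimedean place in $S$. Put $\Gamma=\G(\mathcal O(S))$. Completing $\G(k)$ in the $S$-arithmetic and in the $S$-congruence topology gives Serre's exact sequence
$$
1\rightarrow C\rightarrow\hat G\rightarrow\overline G\rightarrow 1 .
$$
The profinite group $C$ is the {\it congruence kernel}. It lies in the closure $\hat\Gamma$ of $\Gamma$, which is the profinite completion of $\Gamma$.

The congruence subgroup problem asks when $C$ is finite, and what its structure is when it is not. The second question has been answered for a few families. Mel'nikov [Me] for ${\rm SL}_2(\mathbb Z)$, and Zalesskii [Z] for all arithmetic lattices in ${\rm SL}_2(\mathbb R)$, identified $C$ with the free profinite group $\hat F_\omega$. Mason, Premet, Sury and Zalesskii [MPSZ] treated arithmetic lattices in rank one groups over non-archimedean local fields, where $\hat F_\omega$ is always a free factor. For the Bianchi groups Lubotzky [L1] found $\hat F_\omega$ as a closed subgroup. Each of these arguments starts from a free group or a surface group occurring as a subgroup of finite index, or as a quotient of one.

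Much less is known without such geometric input. An infinite congruence kernel is not finitely generated (see [PR3]). On the other hand, by a theorem of Lubotzky [L3], it is finitely generated as a normal subgroup of $\hat\Gamma$. Related results on normal generation in $\hat G$ are in [PR2]. These facts leave room for $C$ to be infinite and abelian. Outside the semisimple setting such kernels occur: those of the unipotent radicals in characteristic $p$ computed in [MPSZ] are infinite elementary abelian groups. We show that nothing of the kind happens for $\G$.

Let $\mathcal A$ be the finite set of non-archimedean places at which $\G$ is anisotropic. Throughout the paper we assume the Margulis--Platonov property.

\medskip
\noindent{\bf (MP)} {\it Every non-central normal subgroup of $\G(k)$ is the preimage of an open normal subgroup of $\prod_{v\in\mathcal A}\G(k_v)$.}
\medskip

\noindent Published proofs cover all groups other than the anisotropic ones of outer type $A$, trialitarian type $D_4$ and type $E_6$ (see [PR3]). A proof in general is given in the preprint [O].

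Let $C_0$ be the closure of $[C,\hat G]$. It is open in $C$, so it is non-trivial whenever $C$ is infinite. Recall that a finite $p$-group is {\it extraspecial} if its centre, commutator subgroup and Frattini subgroup coincide and have order $p$.

\medskip
\noindent{\bf Theorem A.} {\it If $C$ is infinite, then $C_0$ maps onto a direct product of infinitely many non-abelian finite groups. More precisely:
\begin{itemize}
\item[(a)] if $C_0$ has a non-abelian finite simple quotient $F$, then it maps onto $F^{\aleph_0}$;
\item[(b)] if $C_0$ has a quotient of prime order $p$, then it maps onto a direct product of infinitely many extraspecial $p$-groups.
\end{itemize}}

That a single simple quotient reproduces itself infinitely often is a familiar principle, used for instance in [L2], and part (a) is included for completeness. The new assertion is (b): one cyclic quotient forces infinitely many independent {\it non-abelian} ones. It yields a criterion for the congruence subgroup property which contains the criterion by finite generation.

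\medskip
\noindent{\bf Theorem B.} {\it If some open subgroup of $C$ has a topologically finitely generated closed commutator subgroup, then $C$ is finite. In particular, an infinite congruence kernel is not virtually abelian.}
\medskip

The same proof shows that Lubotzky's theorem on normal generation breaks down one step below the kernel.

\medskip
\noindent{\bf Theorem C.} {\it Let $M$ be a closed normal subgroup of $\hat G$, properly contained in $C_0$, such that $C_0/M$ is abelian. Then the profinite group $\hat\Gamma/M$ is not finitely presented, and $M$ is not finitely generated as a closed normal subgroup of $\hat\Gamma$.}
\medskip

\noindent{\it Example.} Suppose that a congruence subgroup of $\Gamma$ has infinite abelianization. Its congruence completion has finite abelianization, so $C_0$ maps onto $\mathbb Z_p$ for every $p$. Theorem A(b) then applies to every prime. This covers the cocompact lattices of simplest type in ${\rm SU}(n,1)$ [Ka].\\

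These theorems hold for every $\G$, but they fall short of a complete description like that of [MPSZ]. They do not decide whether the congruence kernel of an arithmetic Kleinian group is free [GJPZ, Question 3], and they settle no new case of Serre's conjecture. I also do not know how to replace ``abelian'' by ``nilpotent'' in Theorem B.

The proof of (b) runs as follows. We choose a place $v$ whose residue characteristic $\ell$ is odd and for which $p$ has even order modulo $\ell$. Then every non-trivial irreducible representation over $\F_p$ of a pro-$\ell$ subgroup of $\G(k_v)$ carries a non-symmetric invariant bilinear form. The congruence subgroup property for sets of places of positive density lets us arrange that infinitely many independent copies of such representations occur in $H^1(C_0,\F_p)$, at a fixed level away from $v$. Their invariant forms give infinitely many cup products in the second cohomology of {\it one} finitely presented group. These classes must satisfy linear relations, and each relation produces an extraspecial quotient.

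The link between finite presentability and the tensor square of an abelian normal subgroup comes from the theory of metabelian groups of Bieri and Strebel [BS] and King [Ki]. Stover and Toledo [ST] used cup products to construct two-step nilpotent quotients of central extensions of complex hyperbolic lattices. The use of centralizers in Section 1 follows Prasad and Rapinchuk [PR2].

\section{The arithmetic completion}

Homomorphisms and cohomology of profinite groups are understood to be continuous. For a set $T$ of places, $\A^T$ denotes the adeles away from $T$ and $\A_T$ the adeles supported on $T$. By strong approximation [PlR, Theorem 7.12] we have $\overline G=\G(\A^S)$. For $v\notin S$ we regard $G_v=\G(k_v)$ as a normal subgroup of $\overline G$.

Let $L$ be the smallest Galois extension of $k$ over which $\G$ is an inner form of a split group.

\medskip
\noindent{\bf Definition.} A set $T$ of places is {\it ample} if it is disjoint from $S\cup\mathcal A$, has positive Dirichlet density, and consists of places which split completely in $L$.
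\medskip

We use four known results.

\begin{itemize}
\item[(F1)] For $v\notin S\cup\mathcal A$ the group $G_v$ is perfect, and each of its proper normal subgroups lies in its finite centre [PlR, Theorems 7.1 and 7.6].
\item[(F2)] The group $\Gamma$ is finitely presented [PlR, Theorem 5.11]. Hence $\hat\Gamma$ is a finitely presented profinite group.
\item[(F3)] The group $\mu=C/C_0$ is finite. Indeed its Pontryagin dual maps with finite kernel to the metaplectic kernel [PlR, Section 9.5, proof of Theorem 9.15], and the latter is finite [PR1].
\item[(F4)] If $T$ is ample, then every subgroup of finite index in $\G(\mathcal O(S\cup T))$ is a congruence subgroup. This is [R, Theorem 1.1], which assumes (MP). It extends the theorem of [PR2] on generalized arithmetic progressions.
\end{itemize}

\begin{lem} Let $Y$ be a normal subgroup of a group $E$, and let $x\in E$. If $[x,y]$ is central in $Y$ for all $y\in Y$, then $x$ centralizes $[Y,Y]$.
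\end{lem}

\noindent{\bf Proof.} The map $y\mapsto xyx^{-1}y^{-1}$ is a homomorphism from $Y$ to its centre, so it vanishes on $[Y,Y]$. $\hfill\Box$

\begin{lem} Let $M\leq C$ be a closed normal subgroup of $\hat G$. Put $E=\hat G/M$ and $D=C/M$, and let $Z$ be the centralizer of $D$ in $E$. Suppose that the image of $Z$ in $\overline G$ contains $G_v$ for every $v$ in an ample set $T$. Then $C_0\leq M$.
\end{lem}

\noindent{\bf Proof.} We must show that $D$ is central in $E$. The projection $\pi:E\rightarrow\overline G$ has compact kernel, so it is a closed map. The $G_v$ with $v\in T$ generate a dense subgroup of $\G(\A_T)$. Hence the closed normal subgroup
$$
Y=Z\cap\pi^{-1}(\G(\A_T))
$$
of $E$ maps onto $\G(\A_T)$. Let $H$ be the closure of $[Y,Y]$. It is normal in $E$, and by (F1) it also maps onto $\G(\A_T)$.

Put $X=\pi^{-1}(\G(\A^{S\cup T}))$, so that $E=XH$. We have $[X,Y]\leq Y\cap D$, and this group is central in $Y$. By Lemma 1.1, $X$ centralizes $H$. Since $H$ centralizes $D$, the group $H\cap D$ is central in $E$. It remains to prove that $D\leq H$.

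The group $E'=E/H$ is an extension of $\G(\A^{S\cup T})$ by the profinite group $D'=DH/H$, and $\G(k)$ has dense image in it. For a compact open subgroup $\Omega$ of $\G(\A^{S\cup T})$, let $\tilde\Omega$ be its preimage in $E'$. This is an open profinite subgroup, in which the image of $\G(k)\cap\Omega$ is dense.

Take $\Omega$ with $\G(k)\cap\Omega=\G(\mathcal O(S\cup T))$, and let $U$ be an open normal subgroup of $\tilde\Omega$. By (F4) there is an open subgroup $\Omega_1\leq\Omega$ such that $U$ contains the image of $\G(k)\cap\Omega_1$. Taking closures, we get $U\geq\tilde\Omega_1\geq D'$. As $U$ was arbitrary, $D'=1$. $\hfill\Box$

\medskip
The non-abelian simple quotients can be disposed of at once.

\begin{lem} If $C_0$ has a non-abelian finite simple quotient $F$, then it maps onto $F^{\aleph_0}$.
\end{lem}

\noindent{\bf Proof.} Let $N$ be the kernel of an epimorphism $C_0\rightarrow F$. Suppose that $N$ has only finitely many conjugates in $\hat G$, and let $M$ be their intersection. Then $C/M$ is finite by (F3), so its centralizer has finite index in $\hat G/M$. By (F1) the image of this centralizer contains $G_v$ for all $v\notin S\cup\mathcal A$. Lemma 1.2 gives $C_0\leq M$, a contradiction.

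Thus $C_0$ has infinitely many distinct open normal subgroups $N_1,N_2,\dots$ with quotient $F$. As $F$ is non-abelian and simple, $C_0$ maps onto every finite product of the $C_0/N_i$. By compactness it maps onto the full product. $\hfill\Box$

\section{Auxiliary places}

From now on $p$ is a fixed prime. The case $p=2$ is allowed.

\begin{lem} There is an ample set $T_p$ such that, for every $v\in T_p$, the residue characteristic $\ell$ of $v$ does not divide $2p$, and $p$ has even multiplicative order modulo $\ell$.
\end{lem}

\noindent{\bf Proof.} Let $n$ be a power of $2$ and $\zeta$ a primitive $n$-th root of unity. We first show that $p$ is not an $n$-th power in $L(\zeta)$ when $n$ is large.

Suppose that $x^n=p$ with $x\in L(\zeta)$. Let $\sigma\in{\rm Gal}(L(\zeta)/L)$, with $\sigma(\zeta)=\zeta^a$. Any element $\tau$ of this abelian Galois group satisfies $\tau(x)=\xi x$ with $\xi^n=1$, and so
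$$
\tau\sigma(x)=\sigma\tau(x)=\xi^a\sigma(x).
$$
It follows that $\sigma(x)/x^a$ lies in $L$. Its $n$-th power is $p^{1-a}$. Let $e$ be the valuation of $p$ at a fixed place of $L$ above $p$. Then $n$ divides $e(a-1)$, so $\sigma$ fixes $\zeta^e$. This holds for every $\sigma$, whence $\zeta^e\in L$. That is impossible for large $n$.

Fix such a large $n$. The fields $L_1=L(\zeta)$ and $L_2=L(\zeta,p^{1/n})$ are Galois over $k$, and $L_1\neq L_2$. Let $T_p$ consist of the places outside $S\cup\mathcal A$, not dividing $2p$, which split completely in $L_1$ but not in $L_2$. By Chebotarev's theorem it has density
$$
[L_1:k]^{-1}-[L_2:k]^{-1}>0,
$$
so it is ample.

For $v\in T_p$ the polynomial $X^n-p$ has no root in $k_v$. By Hensel's lemma it has none in the residue field. An element of odd order is always an $n$-th power, so $p$ has even order modulo $\ell$. $\hfill\Box$

\medskip
For a finite-dimensional $\F_p$-space $W$ we view a tensor $t\in W\otimes W$ as a bilinear form on the dual space $W^*$. We put
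$$
t^-(x,y)=t(x,y)-t(y,x).
$$

\begin{lem} Let $\ell\neq p$ be an odd prime modulo which $p$ has even order. Let $Q$ be a pro-$\ell$ group and $W$ a non-trivial irreducible discrete $\F_p[Q]$-module. Then there is a $Q$-invariant tensor $t\in W\otimes W$ for which $t^-$ is non-degenerate.
\end{lem}

\noindent{\bf Proof.} The module $W$ is finite, so we may assume that $Q$ is finite, of order $\ell^m$. The group $(\mathbb Z/\ell^m\mathbb Z)^\times$ is cyclic and $p$ has even order in it. Hence $p^a\equiv-1\pmod{\ell^m}$ for some $a$.

Let $U$ be an irreducible summand of the semisimple module $\overline W=W\otimes\overline\F_p$, with Brauer character $\chi$. It is non-trivial because $W^Q=0$. Since $\overline W$ is defined over $\F_p$, it also contains the $a$-th Frobenius twist of $U$. This twist has Brauer character $g\mapsto\chi(g^{p^a})=\chi(g^{-1})$, so it is $U^*$.

As $p$ does not divide $|Q|$, the function $\chi$ is an ordinary irreducible character. By Burnside's theorem a group of odd order has no non-trivial real irreducible character. Therefore $U\not\cong U^*$, and $\overline W$ contains $U\oplus U^*$. The canonical invariant element of $U\otimes U^*$ is then a non-symmetric invariant of $\overline W\otimes\overline W$.

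Taking invariants commutes with extension of scalars, so $W\otimes W$ contains a non-symmetric invariant $t$. The radical of $t^-$ is a proper submodule of the irreducible module $W^*$, and hence is zero. $\hfill\Box$

\section{Abelian quotients: local results}

In this section and the next, $M\leq C_0$ is a closed normal subgroup of $\hat G$. We put
$$
N=C_0/M,\qquad V=H^1(N,\F_p)={\rm Hom}(N,\F_p),
$$
and we assume that $V\neq0$.

By (F3) the group $\tilde G=\hat G/C_0$ is a central extension of $\overline G$ by the finite group $\mu$. It acts on $V$ by conjugation. Stabilizers are open. Indeed, any character of $C_0$ is trivial on $C_0\cap U$ for some open normal subgroup $U$ of $\hat\Gamma$, and then $U$ fixes it.

For $v\notin S\cup\mathcal A$, let $\tilde G_v$ be the preimage of $G_v$ in $\tilde G$, and put $H_v=[\tilde G_v,\tilde G_v]$.

\begin{lem} With this notation:
\begin{itemize}
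\item[(i)] $H_v$ maps onto $G_v$;
\item[(ii)] a normal subgroup of $\tilde G_v$ with infinite image in $G_v$ contains $H_v$;
\item[(iii)] $\tilde G_v$ centralizes the preimage of $\G(\A^{S\cup\{v\}})$ in $\tilde G$.
\end{itemize}
\end{lem}

\noindent{\bf Proof.} Part (i) holds because $G_v$ is perfect. A subgroup as in (ii) maps onto $G_v$ by (F1). The quotient of $\tilde G_v$ by it is therefore an image of $\mu$, and so is abelian. For (iii), the commutators of the two groups lie in the central subgroup $\mu$. By Lemma 1.1 the preimage centralizes $H_v$, and $\tilde G_v=H_v\mu$. $\hfill\Box$

\begin{lem} There is a place $v\in T_p$ such that $H_v$ acts non-trivially on $V$.
\end{lem}

\noindent{\bf Proof.} Suppose not. Let $M_1\leq C_0$ be the intersection of the kernels of the elements of $V$. It is a closed normal subgroup of $\hat G$, and $B=C_0/M_1$ is the Pontryagin dual of $V$. Put $D=C/M_1$, so that $D/B=\mu$.

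Let $v\in T_p$, and let $Y_v$ be the preimage of $H_v$ in $\hat G/M_1$. Then $Y_v$ acts trivially on both $B$ and $D/B$. The automorphisms of $D$ with this property form an abelian group, isomorphic to the group of cocycles $Z^1(D/B,B)$. Hence $[Y_v,Y_v]$ centralizes $D$. It maps onto $G_v$ by Lemma 3.1(i) and (F1).

Lemma 1.2 now gives $C_0\leq M_1$. This contradicts $V\neq0$. $\hfill\Box$

\medskip
Fix such a place $v$, with residue characteristic $\ell$, and an element $\alpha\in V$ which is not fixed by $H_v$. Every sufficiently small compact open subgroup of $\tilde G$ fixes $\alpha$, lies in $\hat\Gamma/C_0$, and meets $\mu$ trivially. So we can choose such a subgroup $J$ which maps isomorphically onto a product $K_v\times K^v$. Here $K_v$ is an open pro-$\ell$ subgroup of $G_v$, and $K^v$ is a compact open subgroup of $\G(\A^{S\cup\{v\}})$. Write
$$
J=J_v\times J^v
$$
for the corresponding decomposition.

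\begin{lem} The space $V^{J^v}$ contains an infinite direct sum $W_1\oplus W_2\oplus\cdots$ of non-trivial irreducible $J_v$-modules.
\end{lem}

\noindent{\bf Proof.} Since $J_v$ is a pro-$\ell$ group and $\ell\neq p$, the discrete module $V^{J^v}$ is a direct sum of finite irreducible $J_v$-modules. Suppose that only finitely many of the summands are non-trivial. Then an open subgroup of $J_v$ acts trivially on $V^{J^v}$.

By Lemma 3.1(iii) this space is stable under $\tilde G_v$. The kernel of the action is a normal subgroup with infinite image in $G_v$, so it contains $H_v$ by Lemma 3.1(ii). But $\alpha\in V^{J^v}$ is not fixed by $H_v$. $\hfill\Box$

\section{Abelian quotients: cohomological results}

Let $\Delta$ and $P$ be the preimages of $J$ and $J^v$ in $\hat G/M$. Thus $\Delta$ is an open subgroup of $\hat\Gamma/M$, and
$$
N\leq P\leq\Delta,\qquad P/N=J^v,\qquad\Delta/P\cong J_v .
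$$
All cohomology groups below have coefficients in $\F_p$.

\begin{lem} Restriction is an isomorphism $H^2(\Delta)\rightarrow H^2(P)^{J_v}$. Moreover, for each $i$ there is a $J_v$-equivariant linear map $s_i:W_i\rightarrow H^1(P)$ such that $s_i(w)$ restricts to $w$ on $N$, for all $w\in W_i$.
\end{lem}

\noindent{\bf Proof.} The pro-$\ell$ group $J_v$ has no higher cohomology with coefficients in a discrete $\F_p$-module. The first assertion therefore follows from the Hochschild--Serre spectral sequence.

For the second, consider the exact sequence
$$
H^1(P)\longrightarrow V^{J^v}\longrightarrow H^2(J^v),
$$
given by restriction and transgression. It is equivariant for conjugation by $\Delta$. As $J$ is a direct product, $\Delta$ acts on $J^v$ by inner automorphisms, and so acts trivially on $H^2(J^v)$. The non-trivial irreducible module $W_i$ must then map to zero, so it lies in the image of $H^1(P)$. The discrete $J_v$-module $H^1(P)$ is semisimple, and this provides the section $s_i$. $\hfill\Box$

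\medskip
For $t=\sum_j\alpha_j\otimes\beta_j\in V\otimes V$ we write $\cup(t)=\sum_j\alpha_j\cup\beta_j\in H^2(N)$.

\begin{lem} Let $W$ be a non-zero finite-dimensional subspace of $V$. Let $t\in W\otimes W$ satisfy $\cup(t)=0$, with $t^-$ non-degenerate. Then there is an extraspecial $p$-group $E(t)$ with Frattini quotient $W^*$, such that the evaluation map $\varepsilon:N\rightarrow W^*$ lifts to a homomorphism $N\rightarrow E(t)$.
\end{lem}

\noindent{\bf Proof.} Let $E(t)$ be the set $W^*\times\F_p$ with the multiplication
$$
(x,a)(y,b)=(x+y,\;a+b+t(x,y)).
$$
The commutator of $(x,a)$ and $(y,b)$ is $(0,t^-(x,y))$. Since $t^-$ is non-degenerate, the centre and the commutator subgroup both equal $\{0\}\times\F_p$. The quotient by this subgroup is the elementary abelian group $W^*$, so it is also the Frattini subgroup.

The cocycle $(g,h)\mapsto t(\varepsilon(g),\varepsilon(h))$ represents $\cup(t)$. Hence there is a continuous function $f:N\rightarrow\F_p$ with
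$$
f(gh)=f(g)+f(h)+t(\varepsilon(g),\varepsilon(h)).
$$
The required lift is $g\mapsto(\varepsilon(g),f(g))$. $\hfill\Box$

\begin{thm} Let $M\leq C_0$ be a closed normal subgroup of $\hat G$ such that $\hat\Gamma/M$ is a finitely presented profinite group. If $N=C_0/M$ has a quotient of order $p$, then $N$ maps onto a direct product of infinitely many extraspecial $p$-groups.
\end{thm}

\noindent{\bf Proof.} We keep the notation above. The open subgroup $\Delta$ of $\hat\Gamma/M$ is finitely presented, so $r=\dim H^2(\Delta)$ is finite.

By Lemmas 2.1 and 2.2 there is, for each $i$, a $J_v$-invariant tensor $t_i\in W_i\otimes W_i$ with $t_i^-$ non-degenerate. Let $c_i\in H^2(P)$ be the image of $(s_i\otimes s_i)(t_i)$ under the cup product. The class $c_i$ is $J_v$-invariant and restricts to $\cup(t_i)$ on $N$. By Lemma 4.1, all the $c_i$ lie in the space $H^2(P)^{J_v}$, which has dimension $r$.

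Divide the positive integers into consecutive blocks of length $r+1$. The classes $c_i$ in each block are linearly dependent. We thus obtain pairwise disjoint non-empty finite sets $I_1,I_2,\dots$ and non-zero scalars $a_i\in\F_p$ with
$$
\sum_{i\in I_m}a_ic_i=0\qquad(m\geq1).
$$
Put
$$
W^{(m)}=\bigoplus_{i\in I_m}W_i,\qquad t^{(m)}=\sum_{i\in I_m}a_it_i\in W^{(m)}\otimes W^{(m)} .
$$
Restricting the relation to $N$ gives $\cup(t^{(m)})=0$. The form $(t^{(m)})^-$ is the orthogonal sum of the non-degenerate forms $a_it_i^-$, so it is non-degenerate. Lemma 4.2 therefore provides a homomorphism
$$
\phi:N\longrightarrow\prod_{m\geq1}E(t^{(m)}).
$$
The target is a pro-$p$ group with Frattini quotient $\prod_m(W^{(m)})^*$. The subspaces $W^{(m)}$ of $V$ are independent, so $N$ maps onto this quotient. Hence $\phi$ is surjective. $\hfill\Box$

\medskip
\noindent{\bf Proof of Theorem A.} Part (a) is Lemma 1.3. Part (b) is Theorem 4.3 with $M=1$, which applies by (F2). If $C$ is infinite, then $C_0\neq1$ by (F3). So $C_0$ has a finite simple quotient, and at least one of the two cases occurs. $\hfill\Box$

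\medskip
\noindent{\bf Proof of Theorem B.} Suppose that $C$ is infinite, and let $\phi:C_0\rightarrow\Pi$ be an epimorphism as in Theorem A. Either $\Pi$ is a power of one finite group, or it is nilpotent of class $2$ and of exponent dividing $p^2$. In both cases every topologically finitely generated closed subgroup of $\Pi$ is finite.

Let $U$ be open in $C$, with closed commutator subgroup $U'$. Since $C/C_0$ is abelian, $U'\leq C_0$. The open subgroup $\phi(U\cap C_0)$ contains all but finitely many factors of $\Pi$, so $\phi(U')$ contains their commutator subgroups. Thus $\phi(U')$ is infinite, and $U'$ is not topologically finitely generated. $\hfill\Box$

\medskip
\noindent{\bf Proof of Theorem C.} The non-trivial abelian profinite group $C_0/M$ has a quotient of prime order and has no extraspecial quotient. By Theorem 4.3, $\hat\Gamma/M$ is not finitely presented. The assertion about $M$ follows from (F2). $\hfill\Box$

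\medskip
\noindent{\bf Remark.} The argument does not continue to the next term of the lower central series. It succeeds because the centre of each $E(t^{(m)})$ is a trivial $J_v$-module, so that all the obstructions lie in one finite-dimensional space. The next layer would in general involve $J_v$-modules of unbounded dimension, and finite presentability gives no uniform bound on the cohomology with those coefficients.

\end{document}
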